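\documentclass[oneside,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\twobar}{/\!\!/}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fM}{\mathfrak{M}}
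\newcommand{\rK}{\mathrm{K}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\title[The elliptic Hikita conjecture via convexity]{The elliptic Hikita conjecture for hypertoric varieties via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the elliptic Hikita conjecture for hypertoric varieties, a theorem of Leung and Zheng. The elliptic cohomology is computed by one Mayer--Vietoris induction on convex polyhedra, which needs no prior knowledge of the cohomology of hypertoric varieties and also proves the additive and multiplicative versions.
\end{abstract}

\maketitle

\section{Introduction}

Additive hypertoric varieties \cite{BD00} come in mirror pairs. Each pair arises from an exact sequence of complex tori and its dual,
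\begin{equation}\label{eq:tori}
1\longrightarrow \rK\longrightarrow \rT\longrightarrow \rA\longrightarrow 1,
\qquad
1\longrightarrow \rA^{\vee}\longrightarrow \rT^{\vee}\longrightarrow \rK^{\vee}\longrightarrow 1,
\end{equation}
where $\rT=(\C^{\times})^n$. Its two members are the hyperk\"ahler quotients of $T^*\C^n$ by $\rK$ and by $\rA^{\vee}$. We write the second one as $\fM^+_v(\alpha,\beta)$, where $v=\{v_1,\ldots,v_n\}$ lists the weights of $\rK$ on $\C^n$ and $(\alpha,\beta)$ is the level of the moment map.

Hikita \cite{Hik17} conjectured that the cohomology of a symplectic resolution is the ring of functions on a torus fixed scheme in its mirror, and he verified this for hypertoric varieties. Equivariant and quantum versions for these varieties were proved in \cite{KMP21}. For quiver gauge theories, the equivariant cohomological statement is the subject of the recent preprint \cite{OAI26}, and a passage from cohomology to K-theory by formal completion is developed in \cite{DK25}.

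An elliptic version was found by Leung and Zheng \cite{LZ22}. They replace $T^*\C$ by a surface $X_{\vartheta}=\{zw=\vartheta(x)\}$ over an elliptic curve $E$. The quotient $X_{\vartheta}^n\twobar\rK$ is then a deformation space of their elliptic hypertoric variety. Their main result \cite[Theorem 1.1]{LZ22}, which we reprove here, is the following.

\begin{theorem}[Corollary \ref{cor:Hikita}]\label{thm:main}
If $v$ is unimodular and $\fM^+_v(\alpha,\beta)$ is smooth, then, as schemes,
\[
\Ell_{\rK^{\vee}}(\fM^+_v(\alpha,\beta))\cong (X_{\vartheta}^n\twobar\rK)^{\rA}.
\]
\end{theorem}

The right side is a short calculation with monomials, and the difficulty lies on the left. In \cite{LZ22} one first reduces to $\beta=0$ and enlarges the torus, so that the action becomes GKM. One then quotes the description of the equivariant cohomology ring in \cite{HH05}, and transfers it to elliptic cohomology by the elliptic GKM theorem \cite{RSVZ19,Ros03}. Finally one returns to $\rK^{\vee}$ by base change, which uses the equivariant formality of the fixed locus of every subgroup, as in \cite{AO21}.

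We replace all of these steps by one induction. The variety $\fM^+_v(\alpha,\beta)$ is a free quotient of $\mu^{-1}(L)$, where $\mu:T^*\C^n\to(\R^3)^n$ is the moment map of $U(1)^n$ and $L$ is an affine subspace. We compute the elliptic cohomology of $\mu^{-1}(P)$ for \emph{every} convex polyhedron $P$. Either $\mu^{-1}(P)$ retracts onto a single orbit, or $P$ can be cut into two simpler polyhedra and the Mayer--Vietoris sequence applies. No Morse theory, Kirwan surjectivity, GKM theory or equivariant formality is involved. In particular, the known presentation of the equivariant cohomology ring \cite{Kon99,HS02} is recovered and not assumed (Remark \ref{rem:other}).

The ingredients have precedents. Viewing a hypertoric variety over its arrangement of flats in $L$ is due to Bielawski and Dancer \cite{BD00}. Computing face rings by gluing is familiar in toric topology \cite{DJ91}. Mayer--Vietoris sequences for cuts of polytopes appear in \cite{MM11}, and the elliptic cohomology of toric varieties is computed from an affine cover in \cite{SS22}. We choose our cut by separating two disjoint intersections of convex sets, as in the classical proof of Helly's theorem \cite{Hel23}. The calculation of the fixed scheme is that of \cite{Hik17,LZ22}, and we repeat it in local form for completeness.

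The induction is carried out in Section \ref{sec:polyhedra}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:Hikita}. Appendix \ref{sec:appendix} reviews the four standard properties of elliptic cohomology that we use.

\section{Elliptic cohomology over convex polyhedra}\label{sec:polyhedra}

In this section, we compute the equivariant elliptic cohomology of the preimage of a convex polyhedron under the moment map of $T^*\C^n$. We fix $E=\C/\langle 1,\tau\rangle$, with identity element $e$, and a section $\vartheta$ of $\cO(e)$ whose divisor is $e$.

\subsection{Equivariant elliptic cohomology}\label{sec:axioms}

For a compact abelian Lie group $H$ with character group $\widehat H$, put $E_H=\Hom(\widehat H,E)$. Let $G$ be a compact torus. We say that a $G$-space $X$ has \emph{finite type} if it is equivariantly homotopy equivalent to a finite $G$-CW complex. Grojnowski's theory \cite{Gro07,Ros03,Gan14}, which is the one used in \cite{LZ22}, assigns to such a space a coherent sheaf of $\cO_{E_G}$-algebras
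\[
\sH_G(X)=\sH^{\ev}_G(X)\oplus\sH^{\odd}_G(X),
\]
contravariantly in $X$. Analytic and algebraic coherent sheaves on $E_G$ are identified by GAGA. The odd part will vanish in our examples, and $\Ell_G(X)=\Spec_{E_G}\sH_G^{\ev}(X)$. We need only the following properties.

\begin{enumerate}
\item[(E1)] \emph{Homotopy.} Equivariant homotopy equivalences induce isomorphisms.
\item[(E2)] \emph{Mayer--Vietoris.} Let $f:X\to\R$ be continuous and invariant, and put $X_+=\{f\ge -1\}$, $X_-=\{f\le 1\}$ and $X_0=X_+\cap X_-$. If these three spaces have finite type, then so does $X$, and the Mayer--Vietoris sequence of $X=X_+\cup X_-$ is an exact sequence of $\cO_{E_G}$-modules.
\item[(E3)] \emph{Orbits.} For a closed subgroup $H$, the algebra $\sH_G(G/H)$ is the quotient $\cO_{E_H}$ of $\cO_{E_G}$, placed in even degree.
\item[(E4)] \emph{Free quotients.} Suppose that $X$ has finite type and that a subtorus $N\subset G$ acts freely on it. Then $\rho:E_G\to E_{G/N}$ is finite on the support of $\sH_G(X)$, and $\sH_{G/N}(X/N)\cong\rho_*\sH_G(X)$ as graded algebras. Hence $\Ell_{G/N}(X/N)\cong\Ell_G(X)$ over $E_{G/N}$.
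\end{enumerate}

\subsection{Unions of coordinate abelian subvarieties}

From now until the appendix, $G=U(1)^n$, so that $E_G=E^n$. For $I\subset[n]=\{1,\ldots,n\}$, let $G_I\subset G$ and $E^I=E_{G_I}\subset E^n$ be the subgroups on which the coordinates outside $I$ are trivial. Let $\vartheta_i$ be the pullback of $\vartheta$ from the $i$-th factor of $E^n$. Locally we treat it as a function, defined up to a unit.

By a \emph{complex} we mean a nonempty family $\Delta$ of subsets of $[n]$ that is closed under taking subsets. Let $Y_{\Delta}\subset E^n$ be the closed subscheme with ideal sheaf
\[
\cI_{\Delta}=\Big(\prod_{i\in S}\vartheta_i \;\Big|\; S\subset[n],\ S\notin\Delta\Big).
\]

\begin{lemma}\label{lem:ideals}
The scheme $Y_{\Delta}$ is the reduced union $\bigcup_{I\in\Delta}E^I$. For any two complexes,
\[
\cI_{\Delta\cup\Delta'}=\cI_{\Delta}\cap\cI_{\Delta'},\qquad
\cI_{\Delta\cap\Delta'}=\cI_{\Delta}+\cI_{\Delta'}.
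\]
\end{lemma}

\begin{proof}
All generators of $\cI_{\Delta}$ vanish at $x\in E^n$ exactly when $\{i\mid x_i\ne e\}\in\Delta$, which identifies the underlying set. Near $x$, the $\vartheta_i$ with $x_i\neq e$ are units and the others belong to a system of local coordinates. So $\cI_{\Delta}$ is locally generated by squarefree monomials, and is therefore radical. This proves the first assertion, and with it the first equality. The two sides of the second equality have the same generators.
\end{proof}

\subsection{Preimages of polyhedra}

Let $U(1)$ act on $T^*\C=\C^2$ by $t\cdot(z,w)=(tz,t^{-1}w)$. Its hyperk\"ahler moment map is the Hopf map
\[
h:\C^2\longrightarrow\R\oplus\C=\R^3,\qquad h(z,w)=\big(\tfrac12(|z|^2-|w|^2),\,zw\big).
\]
It is homogeneous of degree two over $\R$, it vanishes only at the origin, and it is a principal $U(1)$-bundle over $\R^3\setminus\{0\}$. Let $\mu=h\times\cdots\times h:T^*\C^n\to(\R^3)^n$, and put
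\[
F_I=\{p\in(\R^3)^n\mid p_i=0\text{ for all }i\in I\}.
\]
A \emph{polyhedron} is a nonempty intersection of finitely many closed half-spaces of $(\R^3)^n$. For example, every affine subspace is a polyhedron. To a polyhedron $P$ we attach a $G$-space and a complex,
\[
Z_P=\mu^{-1}(P),\qquad \Delta(P)=\{I\subset[n]\mid P\cap F_I\ne\emptyset\}.
\]

\begin{prop}\label{prop:key}
For every polyhedron $P$, the $G$-space $Z_P$ has finite type, and
\[
\sH^{\odd}_G(Z_P)=0,\qquad \sH^{\ev}_G(Z_P)\cong\cO_{E^n}/\cI_{\Delta(P)}\quad\text{as $\cO_{E^n}$-algebras}.
\]
In particular, $\Ell_G(Z_P)=Y_{\Delta(P)}$.
\end{prop}

\begin{proof}
We use induction on the number of elements of $\Delta(P)$.

\smallskip
\emph{Case 1: $\Delta(P)$ has a unique maximal element $I$.} Choose $c\in P\cap F_I$. For $j\notin I$, the image $P_j$ of $P$ in the $j$-th copy of $\R^3$ is convex and misses $0$. We may therefore fix an equivariant trivialization $h^{-1}(P_j)\cong P_j\times U(1)$. For $0\le s\le1$, consider the map given on the factors by
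\[
(z_i,w_i)\mapsto\sqrt{1-s}\,(z_i,w_i)\quad(i\in I),\qquad
(p_j,t_j)\mapsto\big((1-s)p_j+sc_j,\,t_j\big)\quad(j\notin I).
\]
It covers $p\mapsto(1-s)p+sc$, so it preserves $Z_P$. These maps form an equivariant deformation retraction of $Z_P$ onto the orbit $\mu^{-1}(c)\cong G/G_I$. Since $Y_{\Delta(P)}=E^I$, the claim follows from (E1) and (E3).

\smallskip
\emph{Case 2: $\Delta(P)$ has two distinct maximal elements $I$ and $J$.} As $I\cup J\notin\Delta(P)$, the polyhedra $P\cap F_I$ and $P\cap F_J$ are disjoint. Disjoint polyhedra are strongly separated by a hyperplane \cite[Corollary 19.3.3]{Roc70}, so there is an affine function $f$ with $f>1$ on $P\cap F_I$ and $f<-1$ on $P\cap F_J$. Put
\[
P_+=P\cap\{f\ge-1\},\qquad P_-=P\cap\{f\le1\},\qquad P_0=P_+\cap P_-.
\]
If one of the convex sets $P\cap F_S$ meets both $P_+$ and $P_-$, then it meets $P_0$. Hence $P_0$ is nonempty, and
\begin{equation}\label{eq:cut}
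\Delta(P)=\Delta(P_+)\cup\Delta(P_-),\qquad \Delta(P_0)=\Delta(P_+)\cap\Delta(P_-).
\end{equation}
Moreover $J\notin\Delta(P_+)$ and $I\notin\Delta(P_-)$, so the induction hypothesis applies to $P_+$, $P_-$ and $P_0$.

Write $\cO=\cO_{E^n}$ and $\cI_{\pm}=\cI_{\Delta(P_{\pm})}$. By \eqref{eq:cut} and Lemma \ref{lem:ideals}, we have $\cI_{\Delta(P)}=\cI_+\cap\cI_-$ and $\cI_{\Delta(P_0)}=\cI_++\cI_-$. Property (E2) for the function $f\circ\mu$ shows that $Z_P$ has finite type, and gives an exact sequence
\[
0\to\sH^{\ev}_G(Z_P)\to\cO/\cI_+\oplus\cO/\cI_-\xrightarrow{\ \delta\ }\cO/(\cI_++\cI_-)\to\sH^{\odd}_G(Z_P)\to0.
\]
Restriction maps are $\cO$-algebra homomorphisms, so $\delta(a,b)=a-b$. This map is surjective, and its kernel is the diagonally embedded algebra $\cO/(\cI_+\cap\cI_-)$. This proves the claim for $P$.
\end{proof}

\section{The Hikita conjecture}\label{sec:Hikita}

In this section, we identify both sides of Theorem \ref{thm:main} with the same subscheme of $E^n$.

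Fix the sequences \eqref{eq:tori} and let $k=\dim\rK$. The weights $v_1,\ldots,v_n$ generate the lattice $\mathfrak{k}^{\vee}_{\Z}$ of characters of $\rK$, or equivalently of cocharacters of $\rK^{\vee}$. Their lattice of relations
\[
\Lambda=\Big\{\lambda\in\Z^n\;\Big|\;\sum_i\lambda_iv_i=0\Big\}
\]
is the lattice of characters of $\rA$, or of cocharacters of $\rA^{\vee}$. We assume throughout that $v$ is \emph{unimodular}: any $k$ linearly independent $v_i$ form a $\Z$-basis of $\mathfrak{k}^{\vee}_{\Z}$. Let
\[
\Delta_v=\{I\subset[n]\mid (v_i)_{i\in I}\text{ is linearly independent}\}.
\]
For $I\in\Delta_v$, the family $(v_i)_{i\in I}$ thus extends to a $\Z$-basis.

\subsection{Elliptic cohomology of a smooth hypertoric variety}

Regard $G$ as the maximal compact subgroup of $\rT^{\vee}$ and put $N=G\cap\rA^{\vee}$. Then $G/N$ is the maximal compact subgroup of $\rK^{\vee}$, and $\Ell_{\rK^{\vee}}=\Ell_{G/N}$. A level of the moment map of $N$ is a homomorphism $\xi=(\alpha,\beta):\Lambda\to\R\oplus\C$. By definition,
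\[
\fM^+_v(\alpha,\beta)=Z_L/N,\qquad
L=\Big\{p\in(\R^3)^n\;\Big|\;\sum_i\lambda_ip_i=\xi(\lambda)\text{ for all }\lambda\in\Lambda\Big\}.
\]
For unimodular $v$, smoothness amounts to the arrangement of flats being \emph{simple} \cite[Theorems 3.2 and 3.3]{BD00}: every nonempty $L\cap F_I$ has codimension $3|I|$ in $L$.

\begin{theorem}\label{thm:ell}
If $\fM^+_v(\alpha,\beta)$ is smooth, then $\Ell_{\rK^{\vee}}(\fM^+_v(\alpha,\beta))\cong Y_{\Delta_v}$.
\end{theorem}

\begin{proof}
The affine space $L$ is a translate of
\[
\big\{(g(v_1),\ldots,g(v_n))\;\big|\; g:\mathfrak{k}^{\vee}_{\Z}\otimes\R\to\R^3\text{ linear}\big\}.
\]
If $I\in\Delta_v$, the values $g(v_i)$ for $i\in I$ can be chosen freely, so $L$ meets $F_I$. Conversely, a nonempty $L\cap F_I$ has codimension $3\operatorname{rank}(v_i)_{i\in I}$ in $L$, so simplicity forces $I\in\Delta_v$. Thus $\Delta(L)=\Delta_v$.

The stabilizer in $G$ of a point over $p\in L$ is $G_I$, where $I=\{i\mid p_i=0\}\in\Delta_v$. The map $G_I\to G/N$ is given by the cocharacters $(v_i)_{i\in I}$. They extend to a $\Z$-basis, so this map is injective. Hence $N$ acts freely on $Z_L$. By (E4) and Proposition \ref{prop:key},
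\[
\Ell_{G/N}(Z_L/N)\cong\Ell_G(Z_L)=Y_{\Delta_v}.\qedhere
\]
\end{proof}

\subsection{The fixed scheme $(X_{\vartheta}^n\twobar\rK)^{\rA}$}

The surface $X_{\vartheta}$ of \cite{LZ22} is the hypersurface $zw=\vartheta$ in the total space of $\cO\oplus\cO(e)$ over $E$. The group $\C^{\times}$ acts on the fiber coordinates $z,w$ with weights $1,-1$. The projection $X_{\vartheta}^n\to E^n$ is affine and $\rT$-invariant, and $X_{\vartheta}^n\twobar\rK$ is the relative spectrum over $E^n$ of the $\rK$-invariant functions. Its $\rA$-fixed subscheme is cut out by the homogeneous functions of nonzero $\rA$-weight.

\begin{theorem}\label{thm:fixed}
The projection to $E^n$ maps $(X_{\vartheta}^n\twobar\rK)^{\rA}$ isomorphically onto $Y_{\Delta_v}$.
\end{theorem}

\begin{proof}
The assertion is local on $E^n$. Over a small affine open set $U$, the coordinate ring of $X_{\vartheta}^n$ is
\[
\cO(U)[z_1,w_1,\ldots,z_n,w_n]/(z_iw_i-\vartheta_i)=\bigoplus_{\lambda\in\Z^n}\cO(U)\,r^{\lambda},
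\qquad r^{\lambda}=\prod_{\lambda_i>0}z_i^{\lambda_i}\prod_{\lambda_i<0}w_i^{-\lambda_i}.
\]
This is its decomposition into $\rT$-weight spaces, so the $\rK$-invariants are the summands with $\lambda\in\Lambda$. In the ring of invariants, the fixed scheme is defined by the $r^{\lambda}$ with $\lambda\neq0$. The ideal they generate contains every summand of nonzero weight, and its part of weight zero is generated by the products
\begin{equation}\label{eq:products}
r^{\lambda}r^{-\lambda}=\prod_i\vartheta_i^{|\lambda_i|},\qquad \lambda\in\Lambda\setminus\{0\}.
\end{equation}
So the fixed scheme is the subscheme of $U$ defined by \eqref{eq:products}.

Each of these products lies in $\cI_{\Delta_v}$, since the support of a nonzero relation is a dependent set. Conversely, $\cI_{\Delta_v}$ is generated by the $\prod_{i\in S}\vartheta_i$ with $S$ a minimal dependent set. Such an $S$ is the support of a relation $\lambda$. For each $j\in S$, the vectors indexed by $S\setminus\{j\}$ extend to a $\Z$-basis, so the coefficients in $v_j=-\sum_{i\in S\setminus\{j\}}(\lambda_i/\lambda_j)v_i$ are integers. Hence all $|\lambda_i|$ with $i\in S$ are equal, and we can rescale $\lambda$ to make them $1$. Then \eqref{eq:products} equals $\prod_{i\in S}\vartheta_i$.
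\end{proof}

Theorems \ref{thm:ell} and \ref{thm:fixed} together give the main result.

\begin{corollary}\label{cor:Hikita}
If $\fM^+_v(\alpha,\beta)$ is smooth, then, as schemes over $E_{G/N}\cong E^k$,
\[
\Ell_{\rK^{\vee}}(\fM^+_v(\alpha,\beta))\;\cong\;\bigcup_{I\in\Delta_v}E^I\;\cong\;(X_{\vartheta}^n\twobar\rK)^{\rA}.
\]
\end{corollary}

\begin{example}
Let $n=2$ and let $\rK$ be the diagonal, so that $\fM^+_v(\alpha,0)=T^*\mathbb{P}^1$ for $\alpha\ne0$. Then $L\cong\R^3$ meets $F_{\{1\}}$ and $F_{\{2\}}$ in two distinct points. One cut separates them, and exhibits the elliptic cohomology as two copies of $E$ glued at $e$. On the mirror side, the invariants $a=z_1w_2$ and $b=z_2w_1$ satisfy $ab=\vartheta_1\vartheta_2$. Setting $a=b=0$ leaves the same curve $\{\vartheta_1\vartheta_2=0\}\subset E^2$.
\end{example}

\begin{remark}\label{rem:other}
Equivariant cohomology and equivariant topological K-theory, with complex coefficients, satisfy (E1)--(E4) with $E$ replaced by $\C$ and by $\C^{\times}$. Take $\vartheta=x$ in the first case and $\vartheta=1-t$ in the second. Then $X_{\vartheta}$ becomes $T^*\C$ or $T^*\C\setminus\{zw=1\}$, and the same proofs give the additive and multiplicative forms of Corollary \ref{cor:Hikita}. In the additive case, Theorem \ref{thm:ell} is Konno's presentation \cite{Kon99}, over $\C$:
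\[
H^*_{\rK^{\vee}}(\fM^+_v(\alpha,\beta);\C)\cong\C[x_1,\ldots,x_n]\Big/\Big(\prod_{i\in S}x_i\;\Big|\;S\notin\Delta_v\Big).
\]
\end{remark}

\appendix
\section{Formal properties of elliptic cohomology}\label{sec:appendix}

Properties (E1)--(E4) belong to the axioms proposed in \cite{GKV95}. For tori they are known to hold in Grojnowski's theory; see \cite{Gro07,Ros03} and \cite[Sections 2, 3.3 and 5.1]{Gan14}. We recall the reasons for the reader's convenience.

Let $G$ be any compact torus. For $x\in E_G$, let $G(x)$ be the smallest closed subgroup $H$ with $x\in E_H$. The analytic sheaf $\sH_G(X)$ is glued from the Borel cohomology of the fixed sets $X^{G(x)}$, using restriction and translation maps. Its stalks are
\begin{equation}\label{eq:stalk}
\sH_G(X)_x=H^*_G(X^{G(x)};\C)\otimes_{H^*_G(\pt;\C)}\cO_{E_G,x}.
\end{equation}
Here $H^*_G(\pt;\C)=\C[\mathfrak{g}_{\C}]$ maps to $\cO_{E_G,x}$ through the exponential chart centered at $x$. The construction is functorial in both the space and the group. For an algebraic action of a complex torus, passing to maximal compact subgroups changes neither the fixed sets nor their Borel cohomology, so it gives the same sheaf.

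Since $\cO_{E_G,x}$ is flat over $\C[\mathfrak{g}_{\C}]$, the theory inherits homotopy invariance and long exact sequences from Borel cohomology. This gives (E1). It also gives the sequence in (E2), as the interiors of $X_+$ and $X_-$ cover $X$. For the finiteness in (E2), consider the double mapping cylinder
\[
(X_-\times\{-1\})\cup(X_0\times[-1,1])\cup(X_+\times\{1\})\subset X\times[-1,1].
\]
It has finite type because $X_-$, $X_0$ and $X_+$ do. Moving linearly in the second coordinate retracts it onto the graph of $\max(-1,\min(f,1))$, which is a copy of $X$.

For (E3), the fixed set $(G/H)^{G(x)}$ is all of $G/H$ if $x\in E_H$, and is empty otherwise. As $H^*_G(G/H;\C)$ is the quotient $\C[\mathfrak{h}_{\C}]$ of $\C[\mathfrak{g}_{\C}]$, formula \eqref{eq:stalk} identifies the unit map with $\cO_{E_G}\to\cO_{E_H}$.

For (E4) we follow \cite[Proposition 5.1]{Gan14}. We may assume that $X$ is a finite $G$-CW complex. Functoriality gives an algebra map $\sH_{G/N}(X/N)\to\rho_*\sH_G(X)$. Every stabilizer $H$ embeds in $G/N$, so $\rho$ embeds $E_H$ in $E_{G/N}$. By (E3), the map is therefore an isomorphism for each orbit in $X$. The sheaves attached to $X$, its subcomplexes and its cells are supported on the finite union of these $E_H$. On this union $\rho$ is finite, so $\rho_*$ preserves the long exact sequences. Induction on cells and the five lemma complete the proof.

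\end{document}
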